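\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\preg}{\pi_1^{\rm reg}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bs}{Bs}

\newtheorem{introthm}{Theorem}
\newtheorem{introconj}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Termination and binary dihedral groups]
{On termination of flips and binary dihedral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E30, Secondary 14B05.}

\begin{abstract}
We give a short proof of Moraga's theorem that termination of flips with scaling follows from three conjectures, the first of which bounds the regional fundamental group of a klt singularity. Using quotients by binary dihedral groups, we show that this first conjecture fails in every dimension $n\geq 3$. The hypotheses of the theorem therefore force $n\leq 2$, where there are no flips. We also prove a version of the theorem in which the false conjecture is replaced by a special case of the ascending chain condition for minimal log discrepancies.
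\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Log discrepancies do not decrease under flips. Starting from this fact, Shokurov reduced termination of flips to two properties of minimal log discrepancies: the ascending chain condition (ACC) and lower semicontinuity~\cite{Sho04}. In~\cite{Mor21}, Moraga proposed a route through the topology of singularities. The regional fundamental group of a klt singularity is finite~\cite{Bra21}, and its order bounds the denominators of the log discrepancies. Moraga predicted that this order is bounded when few divisors come close to computing the minimal log discrepancy.

\begin{introconj}[{\cite[Conjecture 1]{Mor21}}]\label{conj:group}
Given positive integers $n,N$ and real numbers $\epsilon>0$ and $\delta\in(0,1)$, there is a constant $\rho(n,N,\epsilon,\delta)$ with the following property. Suppose that $(X,\Delta;x)$ is a klt singularity of dimension $n$, that $m:=\mld(X,\Delta;x)>\epsilon$, and that at most $N$ prime divisors over $X$ have center $x$ and log discrepancy in $[m,m+\delta)$. Then $|\preg(X,\Delta;x)|\leq\rho(n,N,\epsilon,\delta)$.
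\end{introconj}

Our first theorem shows that the prediction fails as soon as the dimension allows flips.

\begin{introthm}\label{thm:dihedral}
For all integers $n\geq 3$ and $r\geq 2$, there is an $n$-dimensional quotient singularity $(X;x)$ such that:
\begin{enumerate}
\item $|\preg(X;x)|\geq 4r$,
\item $\mld(X;x)=n/2$, and
\item exactly two prime divisors over $X$ have center $x$ and log discrepancy less than $(n+1)/2$.
\end{enumerate}
Hence Conjecture~\ref{conj:group} is false in every dimension $n\geq 3$, already for $\Delta=0$, $N=2$, and $\epsilon=\delta=1/2$.
\end{introthm}

This contradicts the case of quotient singularities in~\cite[Theorem 1]{Mor21}. Example~\ref{ex:inertia} identifies the step of that proof which fails. The ingredients of our construction are classical. It is the description of a Du Val singularity of type $D$ as a quotient of one of type $A$, with extra variables on which the involution acts by a sign. For $n=3$, it gives a non-isolated analogue of the terminal singularities of type $cAx/2$~\cite{Mori85}, whose divisors of minimal discrepancy were studied by Hayakawa~\cite{Hay99}. Those singularities suggested the example. We do not know of an earlier application of it to Conjecture~\ref{conj:group}.

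Moraga's termination theorem involves two more conjectures.

\begin{introconj}[{\cite[Conjecture 2]{Mor21}}]\label{conj:upper}
The minimal log discrepancies of $n$-dimensional klt singularities $(X;x)$ are bounded above in terms of $n$.
\end{introconj}

\begin{introconj}[{\cite[Conjecture 3]{Mor21}}]\label{conj:closed}
For every klt pair $(X,\Delta)$, the subset $\Bs_-(K_X+\Delta)$ of $X$ is Zariski closed.
\end{introconj}

The following is the main theorem of~\cite{Mor21}, with its hypotheses and conclusion unchanged.

\begin{introthm}[{\cite[Theorem 2]{Mor21}}]\label{thm:main}
If Conjectures~\ref{conj:group}, \ref{conj:upper}, and~\ref{conj:closed} hold in dimension $n$, then every minimal model program with scaling of an ample divisor terminates in dimension $n$.
\end{introthm}

By Theorem~\ref{thm:dihedral}, the first hypothesis forces $n\leq 2$, and the conclusion is then immediate. The whole proof thus consists of one explicit resolution of singularities. We stress what it shows: Theorem~\ref{thm:main} is true as stated, but it is vacuous for $n\geq 3$. No new case of termination follows from it.

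We know of two earlier routes to Theorem~\ref{thm:main}. The argument in~\cite{Mor21} follows the minimal log discrepancy along the diminished base locus. It passes from generic points to closed points by a lemma that is incorrect as stated (see Example~\ref{ex:monodromy}). The second route is to prove the conclusion unconditionally, as recent preprints do. One can combine the existence of minimal models in~\cite{OAI26} with~\cite[Theorem 1.9]{Bir12}, or apply the theorem of Hacon and Wang~\cite[Theorem 1.1]{HW26}. The latter bounds Cartier indices along the program, using multiplier ideals and a theorem on valuations over klt germs with a cyclic group action. Our proof of Theorem~\ref{thm:main} needs none of these results.

Moraga's strategy remains meaningful once the fundamental group is removed from it. The group serves only to prevent certain minimal log discrepancies from increasing forever, and one can ask for this directly.

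\begin{introconj}\label{conj:acc}
Fix positive integers $n,q,N$. Consider $n$-dimensional klt pairs $(X,\Delta)$ with $q\Delta$ integral, and points $\eta\in X$ of positive codimension, not necessarily closed. Assume that at most $N$ prime divisors over $X$ have center $\eta$ and log discrepancy less than $\mld(X,\Delta;\eta)+1/2$. Then the resulting numbers $\mld(X,\Delta;\eta)$ satisfy the ACC.
\end{introconj}

This is a special case of Shokurov's ACC conjecture. It is not affected by Theorem~\ref{thm:dihedral}, where the minimal log discrepancy is independent of $r$. Han and Liu~\cite{HL22} study related special cases of the ACC and their role in termination.

\begin{introthm}\label{thm:repaired}
If Conjectures~\ref{conj:upper}, \ref{conj:closed}, and~\ref{conj:acc} hold in dimension $n$, then every minimal model program with scaling of an ample divisor for an $n$-dimensional projective $\qq$-factorial klt pair terminates.
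\end{introthm}

The proof of Theorem~\ref{thm:repaired} is a shortened form of Moraga's argument, and the idea of minimizing over the diminished base locus is his. Theorems~\ref{thm:dihedral} and~\ref{thm:main} do not depend on it.

\section{Preliminaries}

In this section, we fix notation and prove the lemmas used later. The ground field $\kk$ is algebraically closed of characteristic zero. Varieties are normal and quasi-projective, and divisors have rational coefficients. A \emph{singularity} is a pair together with a closed point. Our terminology follows~\cite{KM98}.

\subsection{Log discrepancies}

Let $E$ be a prime divisor over $X$. We write $a_E(X,\Delta)$ for its log discrepancy, omitting $\Delta$ when it is zero. The \emph{center} $c_X(E)$ is the generic point of the image of $E$ in $X$. The number $\mld(X,\Delta;\eta)$ is the infimum of $a_E(X,\Delta)$ over all $E$ with center $\eta$. The following bound is standard.

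\begin{lemma}\label{lem:smooth}
If $Y$ is smooth and $c_Y(E)$ has codimension $c$, then $a_E(Y)\geq c$.
\end{lemma}

\begin{proof}
Near a general point of the image of $E$, choose coordinates $y_1,\dots,y_n$ such that this image is $y_1=\dots=y_c=0$. Let $t$ be a local equation of $E$ on a smooth model. Then $t$ divides $y_1,\dots,y_c$, so $t^{c-1}$ divides the pull-back of $dy_1\wedge\dots\wedge dy_n$.
\end{proof}

\subsection{Regional fundamental groups}

We only need the group $\preg(X;x)$, without boundary. It classifies the finite covers of \'etale neighborhoods of $x$ which are \'etale in codimension one. For a complex klt singularity, it is the fundamental group of the smooth locus of a small analytic neighborhood of $x$.

\begin{lemma}\label{lem:quotient}
Let $G\subset{\rm GL}_n(\kk)$ be a finite group acting freely outside a subset of codimension at least two. Let $x\in X:=\Aff^n/G$ be the image of the origin. Then $X$ is klt and $|\preg(X;x)|\geq|G|$.
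\end{lemma}

\begin{proof}
The Galois cover $\Aff^n\to X$ is \'etale in codimension one, so $X$ is klt by~\cite[Proposition 5.20]{KM98}. There is a single point over $x$. Hence the cover remains connected over every connected \'etale neighborhood of $x$, and $G$ is a quotient of $\preg(X;x)$.
\end{proof}

\subsection{Minimal model program with scaling}

This subsection is used only for Theorem~\ref{thm:repaired}. Its two lemmas are variants of~\cite[Lemmas 2.6 and 2.8]{Mor21}, and we prove both.

We write $\Bs(D)$ for the stable base locus of $D$. The \emph{diminished base locus} $\Bs_-(D)$ is the union of the loci $\Bs(D+H)$ over all ample $\qq$-divisors $H$. We regard it as a set of scheme-theoretic points.

\begin{notation}\label{not:mmp}
Consider an infinite minimal model program with scaling of an ample divisor $A$ for a projective $\qq$-factorial klt pair. Let $(X_i,\Delta_i)$ be its models, let $A_i$ be the transform of $A$, and put
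\[
D_i:=K_{X_i}+\Delta_i,\qquad a_i(E):=a_E(X_i,\Delta_i).
\]
The scaling numbers $\lambda_i$ are positive, rational, and non-increasing, and $D_i+\lambda_iA_i$ is nef. Only finitely many steps are divisorial. We discard an initial segment, so that all steps are flips. We use two standard facts.
\begin{enumerate}
\item We have $\lambda_i\to0$, because such a program terminates if its scaling numbers have a positive limit (\cite[Corollary 1.4.2]{BCHM10},~\cite[Theorem 1.9]{Bir12}).
\item We have $a_i(E)\leq a_{i+1}(E)$, with strict inequality exactly when $c_{X_i}(E)$ lies in the flipping locus~\cite[Lemma 3.38]{KM98}.
\end{enumerate}
Finally, set
\[
\mathcal S_i:=\{E\mid a_j(E)>a_i(E)\text{ for some }j>i\}.
\]
By (2), we have $\mathcal S_{i+1}\subseteq\mathcal S_i$.
\end{notation}

\begin{lemma}\label{lem:active}
A prime divisor $E$ belongs to $\mathcal S_i$ if and only if $c_{X_i}(E)\in\Bs_-(D_i)$.
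\end{lemma}

\begin{proof}
Put $\eta:=c_{X_i}(E)$, and let $H$ be an ample $\qq$-divisor on $X_i$.

Suppose that $a_j(E)>a_i(E)$. Take a common resolution $p\colon W\to X_i$, $p'\colon W\to X_j$ on which $E$ is a divisor. For $t\in\qq$, write
\[
p^*(D_i+tH)=p'^*(D_j+tH_j)+F_t,
\]
where $H_j$ is the transform of $H$ and $F_t$ is $p'$-exceptional. The coefficient of $E$ in $F_0$ is $a_j(E)-a_i(E)>0$, so its coefficient in $F_t$ is positive for small $t>0$. Every effective $\Gamma\sim_\qq D_i+tH$ satisfies $p^*\Gamma=p'^*\Gamma_j+F_t$, where $\Gamma_j\geq0$ is its transform. Thus $\eta\in\Bs(D_i+tH)$ for small $t>0$.

Suppose now that $E\notin\mathcal S_i$. Then every map $X_i\dashrightarrow X_j$ with $j>i$ is an isomorphism near $\eta$. Choose $j$ so large that $H-\lambda_jA_i$ is ample. Next choose an ample $\qq$-divisor $L$ on $X_j$, so small that $H-\lambda_jA_i-L_i$ is still ample, where $L_i$ is the transform of $L$. The ample divisor $D_j+\lambda_jA_j+L$ is $\qq$-linearly equivalent to an effective divisor avoiding the image of $\eta$. Transforming it to $X_i$ gives $\eta\notin\Bs(D_i+\lambda_jA_i+L_i)$. Adding $H-\lambda_jA_i-L_i$ gives $\eta\notin\Bs(D_i+H)$.
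\end{proof}

\begin{lemma}\label{lem:finite}
Let $(X,\Delta)$ be klt, and let $Z\subsetneq X$ be a non-empty closed subset. Let $m$ be the infimum of $a_E(X,\Delta)$ over all $E$ with $c_X(E)\in Z$. Then only finitely many such $E$ satisfy $a_E(X,\Delta)<m+1$.
\end{lemma}

\begin{proof}
Take a log resolution $Y\to X$ and a reduced simple normal crossing divisor $T=\sum T_l$ containing the exceptional divisors and the transform of $\Delta$. We may assume that the preimage of $Z$ is a union of components of $T$. Then
\[
a_E(X,\Delta)=a_E(Y,T)+\sum_l a_{T_l}(X,\Delta)\ord_E(T_l).
\]
If $c_X(E)\in Z$, then $c_Y(E)$ lies on some $T_l$ mapping into $Z$, so the sum is at least $m$. The term $a_E(Y,T)$ is a non-negative integer, so it vanishes if $a_E(X,\Delta)<m+1$. In that case $\ord_E$ is a monomial valuation at a stratum of $T$. It is determined by this stratum and the integers $\ord_E(T_l)$. These integers are bounded, since every $a_{T_l}(X,\Delta)$ is positive.
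\end{proof}

\section{Unboundedness of the regional fundamental group}

In this section, we construct the singularities of Theorem~\ref{thm:dihedral} and compute their log discrepancies on a resolution.

\begin{proof}[Proof of Theorem~\ref{thm:dihedral}]
There are three steps.

\medskip
\noindent\textit{Step 1: The singularity.}
Let $\zeta$ be a primitive $2r$-th root of unity, and let $G\subset{\rm SL}_2(\kk)$ be generated by
\[
\sigma=\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix},
\qquad
\tau=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
This is the binary dihedral group of order $4r$. The subgroup $C:=\langle\sigma\rangle$ has index two. Let $G$ act on $\Aff^n=\Aff^2\times\Aff^{n-2}$ in the given way on the first factor, and through $G/C=\{\pm1\}$ by scalars on the second. Put $X:=\Aff^n/G$, and let $x$ be the image of the origin.

A non-trivial element of finite order in ${\rm SL}_2(\kk)$ fixes only the origin of $\Aff^2$. So $G$ acts freely outside $\{0\}\times\Aff^{n-2}$. By Lemma~\ref{lem:quotient}, $X$ is klt and (1) holds.

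\medskip
\noindent\textit{Step 2: A resolution.}
The surface $\Aff^2/C$ has a singularity of type $A_{2r-1}$. Let $S$ be its minimal resolution. The exceptional locus is a chain $R=R_1\cup\dots\cup R_{2r-1}$ of smooth rational curves, and the transforms of the two coordinate axes meet its opposite ends. The standard $2$-form of $\Aff^2$ induces a nowhere vanishing $2$-form $\omega$ on $S$.

The element $\tau$ induces an involution $\iota$ of $S$ preserving $\omega$. We claim that $\iota$ has exactly two fixed points and acts by $-1$ on their tangent spaces. At a fixed point, the differential of $\iota$ has order two and determinant one, so it equals $-1$. In particular, the fixed points are isolated. They lie on $R$, because $G$ acts freely on $\Aff^2\setminus\{0\}$. Since $\tau$ exchanges the axes, we have $\iota(R_j)=R_{2r-j}$. The curves $R_j$ and $R_{2r-j}$ are disjoint unless $j=r$, so all fixed points lie on $R_r$. Thus $\iota$ restricts to a non-trivial involution of $R_r\simeq\pp^1$, which has two fixed points. This proves the claim.

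The involution $(\iota,-1)$ of $V:=S\times\Aff^{n-2}$ therefore has exactly two fixed points. Both lie on $R\times\{0\}$, and the action on their tangent spaces is $-1$. Let $\widetilde V\to V$ be the blow-up of these points, with exceptional divisors $\widetilde E_1,\widetilde E_2$. The fixed locus on $\widetilde V$ is the smooth divisor $\widetilde E_1\cup\widetilde E_2$, so the quotient $Y$ of $\widetilde V$ is smooth. We obtain morphisms
\[
\widetilde V\xrightarrow{\ h\ }Y\xrightarrow{\ f\ }X,
\]
where $f$ is proper and birational. Put $E_k:=h(\widetilde E_k)$, so that $h^*E_k=2\widetilde E_k$.

The morphism $V\to\Aff^n/C$ is crepant, and $\Aff^n/C\to X$ is \'etale in codimension one. Hence $K_V$ is the pull-back of $K_X$. The blow-up formula and the ramification formula give
\[
h^*f^*K_X+(n-1)(\widetilde E_1+\widetilde E_2)
=K_{\widetilde V}
=h^*K_Y+\widetilde E_1+\widetilde E_2.
\]
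Consequently,
\begin{equation}\label{eq:resolution}
K_Y=f^*K_X+\Big(\frac n2-1\Big)(E_1+E_2).
\end{equation}
The fiber of $V\to X$ over $x$ is $R\times\{0\}$. So $f^{-1}(x)$ is the union of $E_1$, $E_2$, and finitely many curves.

\medskip
\noindent\textit{Step 3: The log discrepancies.}
By~\eqref{eq:resolution}, every prime divisor $E$ over $X$ satisfies
\[
a_E(X)=a_E(Y)+\Big(\frac n2-1\Big)\ord_E(E_1+E_2).
\]
In particular, $E_1$ and $E_2$ have center $x$ and log discrepancy $n/2$. Let $E$ be any other prime divisor with center $x$. We apply Lemma~\ref{lem:smooth} on $Y$.

If $c_Y(E)$ lies on $E_1\cup E_2$, then it has codimension at least two and $\ord_E(E_1+E_2)\geq1$. So $a_E(X)\geq n/2+1$. Otherwise $c_Y(E)$ lies on one of the curves, so $a_E(X)\geq n-1$. Since $n\geq3$, both bounds are at least $(n+1)/2$. This proves (2) and (3).

Letting $r\to\infty$ with $n$ fixed gives the last assertion.
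\end{proof}

\begin{remark}
For $n\geq4$, both bounds in Step 3 are at least $n/2+1$. In these dimensions, Conjecture~\ref{conj:group} fails for every $\delta\in(0,1)$.
\end{remark}

\section{Termination of flips with scaling}

In this section, we prove the two termination statements, beginning with Moraga's theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conjecture~\ref{conj:group} is assumed in dimension $n$, so $n\leq2$ by Theorem~\ref{thm:dihedral}. In dimension at most two, a birational morphism which contracts a curve contracts a divisor. Hence there are no flips, and every birational step of a minimal model program lowers the Picard number. The program therefore terminates.
\end{proof}

\begin{remark}
The same argument proves the version for generalized pairs,~\cite[Theorem 4.2]{Mor21}, since its first hypothesis contains Conjecture~\ref{conj:group}. The four-dimensional statement~\cite[Theorem 3]{Mor21} is vacuous for the same reason.
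\end{remark}

We turn to the version in which Conjecture~\ref{conj:acc} replaces Conjecture~\ref{conj:group}.

\begin{proof}[Proof of Theorem~\ref{thm:repaired}]
Suppose that the program is infinite, and use Notation~\ref{not:mmp}. Choose $q$ such that $q\Delta_i$ is integral for all $i$. Put
\[
m_i:=\inf\{a_i(E)\mid E\in\mathcal S_i\}.
\]
The sets $\mathcal S_i$ decrease and the functions $a_i$ do not, so the sequence $m_i$ is non-decreasing. Every divisor centered at a closed point $x$ of the $i$-th flipping locus belongs to $\mathcal S_i$. Hence $m_i\leq\mld(X_i;x)$, and the sequence is bounded by Conjecture~\ref{conj:upper}. After discarding finitely many steps, we may assume that $m_i<m_0+1/2$ for all $i$.

The locus $\Bs_-(D_0)$ is closed by Conjecture~\ref{conj:closed}. It is a proper subset by Lemma~\ref{lem:active}, since flips do not change the log discrepancy of a prime divisor on $X_0$. By Lemmas~\ref{lem:active} and~\ref{lem:finite}, the set
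\[
\mathcal F:=\{E\in\mathcal S_0\mid a_0(E)<m_0+1\}
\]
is finite. Since $\mathcal S_i\subseteq\mathcal S_0$ and $a_0\leq a_i$, we have
\begin{equation}\label{eq:finite-set}
\{E\in\mathcal S_i\mid a_i(E)<m_i+1/2\}\subseteq\mathcal F
\qquad\text{for all }i.
\end{equation}
So $m_i=a_i(E_i)$ for some $E_i\in\mathcal F\cap\mathcal S_i$. Put $\eta_i:=c_{X_i}(E_i)$. By Lemma~\ref{lem:active}, all divisors with center $\eta_i$ belong to $\mathcal S_i$. Thus $m_i=\mld(X_i,\Delta_i;\eta_i)$. By~\eqref{eq:finite-set}, Conjecture~\ref{conj:acc} applies with $N=|\mathcal F|$, and $m_i$ is eventually constant.

Some $E\in\mathcal F$ equals $E_i$ for infinitely many $i$. The non-decreasing sequence $a_i(E)$ agrees with $m_i$ at these indices, so it is eventually constant as well. Then $E\notin\mathcal S_i$ for all large $i$, a contradiction.
\end{proof}

\section{Examples}

In this section, we explain how our results relate to two steps of~\cite{Mor21}. No proof above depends on these examples.

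\begin{example}\label{ex:inertia}
The proof for quotient singularities in~\cite[Proposition 3.5]{Mor21} starts with a divisor over $\Aff^n/G$ computing the minimal log discrepancy. It takes the normal subgroup of $G$ acting trivially on all the divisors above it, and asserts that the quotient by this subgroup has the same minimal log discrepancy.

Take $X$ as in Theorem~\ref{thm:dihedral}, with $r\geq3$. The inertia group of a divisor above $E_1$ is cyclic. It is not contained in $C$, because $h$ ramifies along $E_1$. So it is generated by an element $g\in G\setminus C$. We have $g^2=\sigma^r$ and $\sigma g\sigma^{-1}=\sigma^2g$, so the conjugates of $\langle g\rangle$ intersect in $\langle\sigma^r\rangle$. The quotient $\Aff^n/\langle\sigma^r\rangle$ is the product of an $A_1$ singularity with $\Aff^{n-2}$. Its minimal log discrepancy at the origin is $n-1$, whereas that of $X$ is $n/2$.
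\end{example}

\begin{example}\label{ex:monodromy}
This example shows why Conjecture~\ref{conj:acc} is stated at arbitrary points. According to~\cite[Lemma 2.12]{Mor21}, the number of divisors near the minimal log discrepancy does not increase when the generic point of a subvariety is replaced by a general closed point. Consider
\[
X=\{u^2-tv^2+w^3=0\}\subset\Aff^3\times\mathbb G_m,
\qquad Z=\{u=v=w=0\},
\]
where $t$ is the coordinate of $\mathbb G_m$. The blow-up of $Z$ is a crepant resolution. Its exceptional divisor $\{u^2=tv^2\}\subset\pp^2\times\mathbb G_m$ is irreducible. By Lemma~\ref{lem:smooth}, it is the only divisor centered at the generic point of $Z$ with log discrepancy less than $2$, and it computes the minimal log discrepancy $1$ there.

Over each closed point of $Z$, however, the fiber consists of two lines. Blowing them up gives two divisors computing the minimal log discrepancy $2$ at that point. So the number rises from one to two.
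\end{example}

\begin{thebibliography}{99}

\bibitem{Bir12}
C.~Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{115} (2012), 325--368.

\bibitem{BCHM10}
C.~Birkar, P.~Cascini, C.~D.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{Bra21}
L.~Braun, \emph{The local fundamental group of a Kawamata log terminal singularity is finite}, Invent. Math. \textbf{226} (2021), 845--896.

\bibitem{HW26}
C.~D.~Hacon and P.~Wang, \emph{Termination of the K\"ahler MMP with scaling}, arXiv:2611.29683 (2026).

\bibitem{HL22}
J.~Han and J.~Liu, \emph{On termination of flips and exceptionally non-canonical singularities}, arXiv:2209.13122 (2022).

\bibitem{Hay99}
T.~Hayakawa, \emph{Blowing ups of $3$-dimensional terminal singularities}, Publ. Res. Inst. Math. Sci. \textbf{35} (1999), 515--570.

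\bibitem{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem{Mor21}
J.~Moraga, \emph{On termination of flips and fundamental groups}, arXiv:2109.05608. Numbering refers to the version of September 2021.

\bibitem{Mori85}
S.~Mori, \emph{On $3$-dimensional terminal singularities}, Nagoya Math. J. \textbf{98} (1985), 43--66.

\bibitem{OAI26}
OpenAI, \emph{Minimal models and Mori fibre spaces for generalized log canonical $\qq$-pairs}, preprint (September 2026), \url{https://github.com/openai/math}.

\bibitem{Sho04}
V.~V.~Shokurov, \emph{Letters of a bi-rationalist V. Minimal log discrepancies and termination of log flips}, Proc. Steklov Inst. Math. \textbf{246} (2004), 315--336.

\end{thebibliography}

\end{document}
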